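\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Binary Subspace Evasive Sets Beyond the Square-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem going back to Pudl\'ak and R\"odl asks for an explicit subset of $\F_2^n$ of exponential size $N$ that has few points on every subspace of dimension $n/2$. Their construction and the BCH codes both guarantee at most $N^{1/2+o(1)}$ points. In this paper we lower the exponent to $1/3+\ep$. More generally, for subspaces of dimension $\rho n$ we obtain the exponent $\rho/(2-\rho)+\ep$ in place of $\rho$. Equivalently, we construct long binary linear codes whose generalized Hamming weights exceed the known bounds for dual BCH codes. The proof cuts the linear equations of a subspace into minimal subsystems and counts their solutions by character sums. The intersections of size $O(n)$ achieved by random sets remain out of reach.
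\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $N$ points in $\F_2^n$. One calls $S$ {\em $(h,c)$-subspace evasive} if
$$
|S\cap W|\le c \quad \mbox{for every affine subspace } W\subset \F_2^n \mbox{ with } \dim W\le h.
$$
Suppose that $S$ spans $\F_2^n$, and let $\cC$ be the $[N,n]$ code with a generator matrix whose columns are the points of $S$. The $r$-th {\em generalized Hamming weight} (GHW) $d_r(\cC)$ is the least support size of an $r$-dimensional subcode \cite{Wei}. The subcode given by a space $H$ of messages vanishes exactly at the columns lying in $H^\perp$, so
\begin{equation}\label{eq:ghw}
N-d_r(\cC)=\max\left\{|S\cap V| : V\subset\F_2^n \mbox{ is linear and } \dim V=n-r\right\}.
\end{equation}
Thus evasive sets give codes with large GHWs.

Evasive sets were introduced by Pudl\'ak and R\"odl \cite{PR}. Explicit evasive sets, and the corresponding codes, are sought in order to
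\begin{itemize}
\item[1).] construct bipartite Ramsey graphs and two-source extractors \cite{BZ,PR};
\item[2).] list decode from erasures \cite{G1};
\item[3).] reduce the list size of folded Reed--Solomon codes \cite{DL,G2}.
\end{itemize}

Most later work is directed at the third application, in which $S$ has size $q^{(1-\eta)n}$ in $\F_q^n$ and the subspaces have small dimension. See the constructions of Dvir and Lovett \cite{DL}, Ben-Aroya and Shinkar \cite{BS} and Brakensiek {\em et al.} \cite{BCC}, and the extremal results of Sudakov and Tomon \cite{ST}. In the original problem the field is $\F_2$ and the subspaces have dimension $n/2$. Dvir and Lovett \cite[Section 1.3]{DL} point out that their method does not reach this case.

Fix $0<\rho<1$ and consider subspaces of dimension $\rho n$. A random set of size $N=2^{cn}$, with $0<c<1-\rho$, has $O(n)$ points on each of them. Explicit sets do much worse. The standard example is
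$$
\left\{(x,x^3,\ldots,x^{2h-1}) : x\in\F_{2^m}^*\right\}\subset \F_2^{hm},
$$
whose code is a dual BCH code. Different $h$-element subsets of this set have different sums. Hence $\binom{|S\cap W|}{h}\le |W|$, which gives $|S\cap W|=O_h(N^{\rho})$. For $\rho=1/2$ this is the square-root bound. The set of Pudl\'ak and R\"odl led to graphs on $N$ vertices with no monochromatic $K_{s,s}$ for $s=\sqrt N/2^{\sqrt{\log N}}$, so its exponent is also $1/2$. To our knowledge no explicit binary set of exponential size has been shown to have a smaller exponent. Far better Ramsey graphs have since been found by other means \cite{CZ}, and Li \cite{Li} recently obtained two-source dispersers of linear $\F_2$-rank for every constant entropy rate. However, the known implication leads from evasive sets to graphs, and we know of no converse.

In this paper we reduce the exponent from $\rho$ to $\rho/(2-\rho)+\ep$ for every $\rho$, and in particular from $1/2$ to $1/3+\ep$. This is a partial solution of the problem, since we do not obtain arbitrarily small exponents.

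Our set is a concatenated code with nonlinear inner maps. Finding a small evasive set by search and then counting block by block are ideas from \cite{BS,DL}, and varying the inner map with the position goes back to Justesen \cite{J}. A product of small sets does not improve the exponent, because a subspace can contain the whole product over a fraction $\rho$ of the blocks. The outer code deals with such subspaces. Our main observation is that all other blocks can be arranged in groups, on each of which the number of solutions is at most about the square root of the number of assignments.

The rest of the paper runs as follows. Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects the tools. Section \ref{sec:constr} gives the construction. Section \ref{sec:thick} counts the solutions of one group of equations. Section \ref{sec:upper} proves the main upper bound, and Section \ref{sec:rest} derives the remaining statements. Section \ref{sec:concl} describes what is left open.

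\section{Main results}\label{sec:main}

We call a family of sets $S\subset \F_2^n$ {\em explicit} if $S$ is the image of an injective map $\F_2^m\to\F_2^n$ that a deterministic algorithm evaluates in time polynomial in $n$. All preprocessing is included in this time. The polynomial may depend on the fixed parameters $\rho$, $R$ and $\ep$ below.

\begin{theorem}\label{thm:main1}
Let $0<\rho<1$ and $\ep>0$. There is $c>0$ such that for all large $n$ there is an explicit set $S\subset\F_2^n$ of size $N\ge 2^{cn}$ with
$$
|S\cap W|\le N^{\frac{\rho}{2-\rho}+\ep}
$$
for every affine subspace $W$ of dimension at most $\rho n$. For $\rho=1/2$ the bound is $N^{1/3+\ep}$.
\end{theorem}

This is a special case of the next theorem, which treats subspaces of all dimensions with a single set.

\begin{theorem}\label{thm:main2}
Let $1/2<R<1$ and $\ep>0$, and put
$$
\gamma_R(\rho)=\begin{cases}
\dfrac{\rho}{2R} & \text{if $0\le\rho\le 2(1-R)$},\\[2mm]
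\dfrac{\rho+R-1}{R} & \text{if $2(1-R)\le\rho\le 1$}.
\end{cases}
$$
There is $c>0$ such that for all large $n$ there is an explicit set $S\subset\F_2^n$ of size $N\ge 2^{cn}$ with the following properties.
\begin{itemize}
\item[(i).] For $0\le\rho\le1$, every affine subspace of dimension at most $\rho n$ contains at most $N^{\gamma_R(\rho)+\ep}$ points of $S$.
\item[(ii).] For $2(1-R)\le\rho\le1$, some affine subspace of dimension at most $\rho n$ contains at least $N^{\gamma_R(\rho)-\ep}$ points of $S$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:ghw}
Let $0<\rho<1$ and $\ep>0$. There is $c>0$ such that for all large $n$ there is a binary $[N,n]$ code $\cC$ with $N\ge2^{cn}$ and
$$
d_r(\cC)\ge N-N^{\frac{\rho}{2-\rho}+\ep}\quad\mbox{for } (1-\rho)n\le r\le n.
$$
Each column of its generator matrix is computable in time polynomial in $n$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

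Logarithms are to base $2$, and $[\ell]=\{1,\ldots,\ell\}$. The symbol $\E_{\la\in U}$ denotes the average over a finite set $U$.

\subsection{Characters and Dual Subspaces}

We write $\lan\cdot,\cdot\ran$ for the standard bilinear form on $\F_2^m$. If $U\subset\F_2^m$ is a linear subspace, orthogonality of characters gives
\begin{equation}\label{eq:orth}
\E_{\la\in U}(-1)^{\lan\la,z\ran}=\begin{cases}1&\text{if $z\in U^\perp$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
This identity turns a count on a subspace into a character sum over the dual subspace. It is a standard step in computing GHWs; see for instance \cite[Lemma 4]{XLG}.

\subsection{Small-Bias Strings}

We use the powering construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP} in the following form.

\begin{lemma}\label{lem:bias}
Let $m,g\ge1$ and $v=g+\lceil\log m\rceil$. Choose $\alpha,\beta\in\F_{2^v}$ uniformly and independently, and set $z=(\Tr(\alpha^j\beta))_{0\le j<m}\in\F_2^m$. Then $z$ satisfies any given system of $g$ affine equations with independent linear parts with probability at most $2^{1-g}$.
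\end{lemma}
\begin{proof}
A nonzero linear form in $z$ equals $\Tr(p(\alpha)\beta)$ for a nonzero polynomial $p$ of degree less than $m$. The mean of $(-1)^{\Tr(p(\alpha)\beta)}$ is $\Pr[p(\alpha)=0]$, which lies between $0$ and $m/2^v\le 2^{-g}$. By (\ref{eq:orth}), the required probability is the average of $2^g$ terms. One term is $1$, and the others are such means up to sign.
\end{proof}

\subsection{Algebraic Geometry Codes}

Let $y$ be a power of $2$. The $e$-th curve of the Garcia--Stichtenoth tower \cite{GS} over $\F_{y^2}$ has genus at most $y^e$ and more than $(y-1)y^e$ rational points. Its one-point codes were made effective by Shum {\em et al.} \cite{SAKSD}. We need the following consequence.

\begin{lemma}[\cite{GS,SAKSD}]\label{lem:ag}
Fix $y=2^f\ge4$. For $\ell=(y-1)y^e$ with $e\ge1$, and for $1\le d\le\ell$, one can construct in time polynomial in $\ell$ a generator matrix of a linear code over $\F_{y^2}$ of length $\ell$, minimum distance at least $d$ and dimension at least $\ell-d+1-y^e$.
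\end{lemma}

\section{The construction}\label{sec:constr}

\subsection{Parameters and the Outer Code}

Fix $R$ and $\ep$ as in Theorem \ref{thm:main2}. Fix an integer $k\ge4$ so large that
\begin{equation}\label{eq:k}
\frac{\theta+4/k}{R-1/k}\le\frac{\theta}{R}+\ep\quad\mbox{for all } 0\le\theta\le1.
\end{equation}
Put $w=2k^2$ and $\kappa=16k^4+1$, and fix $y=2^f\ge 2k+1$. These numbers are constants, and $n$ is assumed to be large in terms of them.

Let $\ell$ be the largest number of the form $(y-1)y^e$ with $2\kappa\ell\sqrt{\log n}\le n$. Let $b$ be the largest multiple of $2f$ with $\kappa b\ell\le n$. Then
\begin{equation}\label{eq:b}
\sqrt{\log n}\le b\le 2y\sqrt{\log n},\qquad \kappa b\ell=(1-o(1))n.
\end{equation}
Define
$$
\Sigma=\F_2^b,\qquad M=2^b,\qquad u=4kwb,\qquad B=2ku,\qquad t=4kB,\qquad C=2wt.
$$
Note that $B+b=\kappa b$ and $C=O(b)$. Hence for large $n$,
\begin{equation}\label{eq:large}
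\ell(B+b)\le n\le\left(1+\frac1k\right)\ell B,\qquad C\le M^{1/(2k)}.
\end{equation}

Apply Lemma \ref{lem:ag} with $d=\lceil(1-R)\ell\rceil+1$. The resulting code has dimension at least $R\ell-1-\ell/(2k)\ge(R-1/k)\ell$. Interleave $b/(2f)$ copies of it and identify $\F_{y^2}^{b/(2f)}$ with $\Sigma$. This gives an $\F_2$-linear code $\cA\subset\Sigma^\ell$ of minimum distance at least $d$ over $\Sigma$, with
\begin{equation}\label{eq:N}
|\cA|\ge M^{(R-1/k)\ell}.
\end{equation}

\subsection{The Inner Maps}

We now choose maps $\phi_1,\ldots,\phi_\ell:\Sigma\to\F_2^B$. We identify a subset $a\subset\Sigma$ with its indicator vector in $\F_2^{\Sigma}$ and write $\phi_i(a)=\sum_{x\in a}\phi_i(x)$.

A {\em pattern} consists of the following data:
\begin{itemize}
\item[1).] a set $G\subset[\ell]$ with $|G|\le k$, and an index $i\in G$;
\item[2).] vectors $\la^1,\ldots,\la^u\in(\F_2^B)^G$ whose components $\la^1_i,\ldots,\la^u_i$ are linearly independent, and bits $c_1,\ldots,c_u$;
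\item[3).] sets $a_j^s\subset\Sigma$ of size at most $w$, for $j\in G$ and $s\in[t]$, such that $a_i^1,\ldots,a_i^t$ are linearly independent in $\F_2^\Sigma$.
\end{itemize}
The maps {\em realize} the pattern if
\begin{equation}\label{eq:pattern}
\sum_{j\in G}\lan\la_j^h,\phi_j(a_j^s)\ran=c_h\quad\mbox{for all } h\in[u],\ s\in[t].
\end{equation}

\begin{lemma}\label{lem:inner}
Maps $\phi_1,\ldots,\phi_\ell$ that realize no pattern can be found in time polynomial in $n$.
\end{lemma}
\begin{proof}
The tables of the maps form a string of $\ell MB$ bits, and (\ref{eq:pattern}) is a system of $ut$ affine equations in these bits. On the table of $\phi_i$, the linear parts of the equations are the tensors $\la_i^h\otimes a_i^s$. They are therefore linearly independent.

We count the patterns. By (\ref{eq:b}), there are at most $\ell^k\le2^{kb^2}\le2^{ub}$ choices of $(G,i)$. There are at most $2^{kBu}=2^{ut/4}$ choices of the vectors and $2^u$ choices of the bits. The set $\Sigma$ has at most $(M+1)^w\le2^{2wb}$ subsets of size at most $w$, so there are at most $2^{2wbkt}=2^{ut/2}$ choices of the sets. Since $t/4\ge b+3$, the number of patterns is at most
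$$
2^{3ut/4+u(b+1)}\le2^{ut-2}.
$$

Draw the tables as in Lemma \ref{lem:bias}, with $m=\ell MB$ and $g=ut$. The probability that some pattern is realized is at most $1/2$. We have $ut=O(b^2)=O(\log n)$ and $\ell MB=n^{1+o(1)}$. Thus both the patterns and the pairs $(\alpha,\beta)$ can be listed in polynomial time, and a suitable pair is found by testing them all.
\end{proof}

Fix such maps. For $G\subset[\ell]$ and $x\in\Sigma^G$, write $\Phi_G(x)=(\phi_i(x_i))_{i\in G}$, and put $\Phi=\Phi_{[\ell]}$. Our set is
\begin{equation}\label{eq:S}
S=\left\{(\Phi(x),x,0,\ldots,0) : x\in\cA\right\}\subset\F_2^n,
\end{equation}
where $n-\ell(B+b)$ zeros are appended. It is explicit by Lemmas \ref{lem:ag} and \ref{lem:inner}. Its size is $N=|\cA|$, which by (\ref{eq:b}) and (\ref{eq:N}) is at least $2^{cn}$ for a constant $c>0$.

\section{The number of solutions of a thick system}\label{sec:thick}

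For $I\subset G\subset[\ell]$, let $\pi_I$ denote the projection from $(\F_2^B)^G$ to $(\F_2^B)^I$. We call a linear subspace $U\subset(\F_2^B)^G$ {\em thick} if
$$
\dim\pi_I(U)\ge2u|I|\quad\mbox{for every } I\subset G.
$$
Define
$$
Z(U)=\max_{z\in(\F_2^B)^G}\left|\left\{x\in\Sigma^G : \Phi_G(x)\in z+U^\perp\right\}\right|.
$$
We give two bounds for $Z(U)$. The first is much stronger but applies only to few blocks.

\subsection{Short Systems}

\begin{lemma}\label{lem:short}
If $U\subset(\F_2^B)^G$ is thick and $|G|\le k$, then $Z(U)\le C^{|G|}$.
\end{lemma}
\begin{proof}
Fix $z$ and $i\in G$. By thickness there are $\la^1,\ldots,\la^u\in U$ with independent $i$-th components. Suppose that $x^1,\ldots,x^t$ satisfy $\Phi_G(x^s)\in z+U^\perp$ and have distinct $i$-th symbols. Then the maps realize the pattern with $a_j^s=\{x_j^s\}$ and $c_h=\lan\la^h,z\ran$, a contradiction. So each coordinate of a solution takes fewer than $t\le C$ values.
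\end{proof}

\subsection{A Moment Estimate}

For $i\in[\ell]$ and $\la\in\F_2^B$, define the normalized character sum
$$
\mu_i(\la)=\frac1M\sum_{x\in\Sigma}(-1)^{\lan\la,\phi_i(x)\ran}.
$$
It is real and $|\mu_i(\la)|\le1$. Recall that $w$ is even. The next lemma shows square-root cancellation on average over every affine subspace of dimension at least $u$.

\begin{lemma}\label{lem:moment}
If $A\subset\F_2^B$ is an affine subspace of dimension at least $u$, then
$$
\E_{\la\in A}\,\mu_i(\la)^w\le\left(\frac{C}{\sqrt M}\right)^w.
$$
\end{lemma}
\begin{proof}
Let $Y$ be a $u$-dimensional subspace of the direction space of $A$. Expanding the power and using (\ref{eq:orth}), we get
\begin{equation}\label{eq:moment}
\E_{\la\in A}\,\mu_i(\la)^w\le M^{-w}\left|\left\{(x_1,\ldots,x_w)\in\Sigma^w : \phi_i(x_1)+\cdots+\phi_i(x_w)\in Y^\perp\right\}\right|.
\end{equation}

Consider all sets $a\subset\Sigma$ with $|a|\le w$ and $\phi_i(a)\in Y^\perp$. No $t$ of them are linearly independent, since they would form a realized pattern with $G=\{i\}$, a basis of $Y$, and $c_h=0$. Choose a maximal independent family among them and let $T$ be its union. Then $|T|\le wt$, and every such set $a$ is contained in $T$.

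For a tuple counted in (\ref{eq:moment}), the symbols of odd multiplicity form one of these sets. Hence every symbol outside $T$ occurs an even number of times. The tuple can therefore be specified by the $j$ positions carrying symbols of $T$, these $j$ symbols, a pairing of the other positions, and one symbol for each pair. The number of tuples is at most
$$
\sum_{j=0}^w\binom wj|T|^j(wM)^{(w-j)/2}=\left(|T|+\sqrt{wM}\right)^w\le\left(C\sqrt M\right)^w.
$$
Substituting this in (\ref{eq:moment}) proves the lemma.
\end{proof}

\subsection{Systems of Any Length}

The following proof splits the variables into independent families and applies H\"older's inequality, as is customary for systems of diagonal equations in the circle method.

\begin{lemma}\label{lem:long}
If $U\subset(\F_2^B)^G$ is thick, then
$$
Z(U)\le C^{|G|}M^{\left(\frac12+\frac1{2k}\right)|G|}.
$$
\end{lemma}
\begin{proof}
By (\ref{eq:orth}), the number of $x\in\Sigma^G$ with $\Phi_G(x)\in z+U^\perp$ equals
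$$
M^{|G|}\,\E_{\la\in U}(-1)^{\lan\la,z\ran}\prod_{i\in G}\mu_i(\la_i).
$$
Therefore
\begin{equation}\label{eq:Z}
Z(U)\le M^{|G|}\,\E_{\la\in U}\prod_{i\in G}|\mu_i(\la_i)|.
\end{equation}

Call $I\subset G$ {\em free} if it has an ordering $i_1,\ldots,i_p$ such that
$$
\dim\pi_{\{i_1,\ldots,i_h\}}(U)\ge\dim\pi_{\{i_1,\ldots,i_{h-1}\}}(U)+u\quad\mbox{for } 1\le h\le p.
$$
Suppose that $I$ is free and that $\la$ is uniform in $U$. Given $\la_{i_1},\ldots,\la_{i_{h-1}}$, the component $\la_{i_h}$ is uniform on an affine subspace of dimension at least $u$. Applying Lemma \ref{lem:moment} for $h=p,p-1,\ldots,1$ gives
\begin{equation}\label{eq:free}
\E_{\la\in U}\prod_{i\in I}\mu_i(\la_i)^w\le\left(\frac C{\sqrt M}\right)^{w|I|}.
\end{equation}

We claim that every $J\subset G$ has a free subset of size at least $|J|/(2k)$. Let $I$ be a maximal free subset of $J$, and let $U_0$ be the kernel of $\pi_I$ on $U$. Maximality gives $\dim\pi_{\{j\}}(U_0)<u$ for each $j\in J\sm I$. Hence
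$$
2u|J|\le\dim\pi_J(U)=\dim\pi_I(U)+\dim\pi_{J\sm I}(U_0)\le B|I|+u|J|.
$$
As $B=2ku$, the claim follows.

Applying the claim $w$ times, each time to the indices not yet used, we obtain disjoint free sets $I_1,\ldots,I_w$, some possibly empty. They leave at most
$$
\left(1-\frac1{2k}\right)^{w}|G|\le e^{-k}|G|\le\frac{|G|}k
$$
indices uncovered. On these indices we use $|\mu_i|\le1$. By H\"older's inequality and (\ref{eq:free}),
$$
\E_{\la\in U}\prod_{i\in G}|\mu_i(\la_i)|\le\prod_{s=1}^w\left(\E_{\la\in U}\prod_{i\in I_s}\mu_i(\la_i)^w\right)^{1/w}\le C^{|G|}M^{-\frac12\left(1-\frac1k\right)|G|}.
$$
Together with (\ref{eq:Z}), this is the required bound.
\end{proof}

\section{Proof of (i) of Theorem \ref{thm:main2}}\label{sec:upper}

\subsection{A Decomposition of the Dual Subspace}

Let $V\subset(\F_2^B)^\ell$ be a linear subspace and put $D=V^\perp$. For $K\subset[\ell]$, let $D(K)$ be the space of vectors of $D$ that vanish on all blocks outside $K$.

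\begin{lemma}\label{lem:decomp}
There is a partition $[\ell]=G_1\cup\cdots\cup G_s\cup F$, where $s\ge0$ and $F$ may be empty, with the following properties. Write $K_j=G_1\cup\cdots\cup G_j$ and $K_0=\emptyset$.
\begin{itemize}
\item[1).] For each $j\in[s]$, the space $U_j=\pi_{G_j}(D(K_j))$ is thick.
\item[2).] If $L$ is the total size of the sets $G_j$ with $|G_j|>k$, then
$$
L+|F|\le\frac{\dim V}{B}+\frac{2\ell}k.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $K_{j-1}$ has been defined. For $G\subset[\ell]\sm K_{j-1}$ put
$$
\Delta_j(G)=\dim D(K_{j-1}\cup G)-\dim D(K_{j-1}).
$$
If some nonempty $G$ satisfies $\Delta_j(G)\ge2u|G|$, let $G_j$ be such a set that is minimal under inclusion. Otherwise stop, with $s=j-1$ and $F=[\ell]\sm K_s$.

Let $I\subset G_j$ be nonempty. By minimality, $\Delta_j(G_j\sm I)\le2u|G_j\sm I|$. This also holds for $I=G_j$, when both sides vanish. The kernel of $\pi_I$ on $D(K_j)$ is $D(K_j\sm I)$, so
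$$
\dim\pi_I(U_j)=\Delta_j(G_j)-\Delta_j(G_j\sm I)\ge2u|I|.
$$
This proves 1).

Adding one block to $K$ raises $\dim D(K)$ by at most $B$. In particular $\Delta_j(G_j)\le B|G_j|$ for all $j$. If $|G_j|>k$, we remove one block and use minimality to get the better bound
$$
\Delta_j(G_j)\le2u(|G_j|-1)+B\le\frac{2B}k|G_j|,
$$
where we used $2u=B/k$. The stopping rule gives $\Delta_{s+1}(F)\le2u|F|=B|F|/k$. Summing these increments,
$$
B\ell-\dim V=\dim D\le B(\ell-L-|F|)+\frac{2B}k(L+|F|).
$$
Since $L+|F|\le\ell$, this proves 2).
\end{proof}

\subsection{Counting the Points}

\begin{proof}[Proof of (i) of Theorem \ref{thm:main2}]
Let $W\subset\F_2^n$ be an affine subspace of dimension at most $\rho n$. Its projection to the first $\ell B$ coordinates has the form $z+V$ with $V$ linear and $\dim V\le\rho n$. By (\ref{eq:S}), we have $|S\cap W|\le|P|$, where
$$
P=\{x\in\cA : \Phi(x)\in z+V\}.
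$$
Apply Lemma \ref{lem:decomp} to $V$. By (\ref{eq:large}),
\begin{equation}\label{eq:LF}
L+|F|\le\left(\rho+\frac3k\right)\ell.
\end{equation}

We count the words of $P$ by choosing their symbols on $G_1,\ldots,G_s,F$ in turn. Suppose that $x,x'\in P$ agree on $K_{j-1}$. The vector $\Phi(x)+\Phi(x')$ lies in $V$, so it is orthogonal to $D(K_j)$. It also vanishes on $K_{j-1}$, so its restriction to $G_j$ lies in $U_j^\perp$. Thus, once the symbols on $K_{j-1}$ are fixed, there are at most $Z(U_j)$ choices on $G_j$.

Once all symbols outside $F$ are fixed, the remaining candidates differ pairwise in at least $d$ positions of $F$. By the Singleton bound there are at most $M^{\max\{0,|F|-d+1\}}$ of them. Recall that $d-1\ge(1-R)\ell$.

Use Lemma \ref{lem:short} when $|G_j|\le k$ and Lemma \ref{lem:long} when $|G_j|>k$. With the bound on $C$ in (\ref{eq:large}), this gives
$$
|P|\le C^\ell M^{\frac L2+\frac{\ell}{2k}+\max\{0,|F|-(1-R)\ell\}}\le M^{\frac{\ell}{k}+\frac L2+\max\{0,|F|-(1-R)\ell\}}.
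$$
Put $\theta=\max\{\rho/2,\rho+R-1\}$, so that $\theta=R\gamma_R(\rho)$. By (\ref{eq:LF}),
\begin{align*}
\frac L2+\max\{0,|F|-(1-R)\ell\}&\le\max\left\{\frac{L+|F|}2,\ L+|F|-(1-R)\ell\right\}\\
&\le\left(\theta+\frac3k\right)\ell.
\end{align*}
Finally, (\ref{eq:N}) and (\ref{eq:k}) yield
$$
|S\cap W|\le M^{(\theta+4/k)\ell}\le N^{\frac{\theta+4/k}{R-1/k}}\le N^{\gamma_R(\rho)+\ep}.
$$
None of the conditions on $n$ depends on $\rho$ or $W$, so the bound holds for all of them at once.
\end{proof}

\section{Proofs of the remaining statements}\label{sec:rest}

\begin{proof}[Proof of (ii) of Theorem \ref{thm:main2}]
Put $j=\lfloor\rho\ell\rfloor$. At least $N/M^{\ell-j}$ words of $\cA$ share the same last $\ell-j$ symbols. The corresponding points of $S$ agree outside a fixed set of $j(B+b)\le\rho n$ coordinates, so they lie in an affine subspace of dimension at most $\rho n$. For large $n$ we have $\ell-j\le(1-\rho+4/k)\ell$. By (\ref{eq:N}) and (\ref{eq:k}), the number of these points is at least
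$$
N^{1-\frac{1-\rho}{R}-\ep}=N^{\gamma_R(\rho)-\ep}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Apply Theorem \ref{thm:main2} with $R=1-\rho/2$. Then $\gamma_R(\rho)=\rho/(2-\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ghw}]
Take $S$ from Theorem \ref{thm:main1} with $\ep/2$ in place of $\ep$. Form the matrix whose columns are the points of $S$ followed by the $n$ unit vectors. It generates a code of dimension $n$ and length $N=|S|+n$. For $r\ge(1-\rho)n$, Equation (\ref{eq:ghw}), with columns counted with multiplicity, gives
$$
N-d_r(\cC)\le|S|^{\frac{\rho}{2-\rho}+\frac\ep2}+n\le N^{\frac{\rho}{2-\rho}+\ep}
$$
when $n$ is large.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have constructed explicit subsets of $\F_2^n$ of exponential size $N$ with at most $N^{1/3+\ep}$ points on any affine subspace of dimension $n/2$. The same construction improves the BCH exponent for every fixed relative dimension.

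The full problem, with intersections of size $N^{\ep}$ or polynomial in $n$, remains open. Part (ii) of Theorem \ref{thm:main2} shows that our analysis is sharp for the set used in Theorem \ref{thm:main1}. A smaller exponent from this construction would therefore need an outer code of lower rate, together with a bound for long thick systems that goes beyond the square root in Lemma \ref{lem:long}.

\end{document}
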